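\documentclass[a4paper,english]{lipics-v2021}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\emd}{\mathsf{EMD}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\kl}{\mathsf{kl}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\nolinenumbers
\hideLIPIcs

\title{Optimal Estimation of the Earth Mover's Distance with Range Counting Oracles}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Earth Mover's Distance (EMD) between two sets of $n$ points in $[\Delta]^d$ that are accessible only through orthogonal range counting queries. Driemel, Monemizadeh, Oh, Staals and Woodruff showed that $O(s\,\mathrm{polylog}\,\Delta)$ queries suffice for a relative error of $O(\log\Delta)$ together with an additive error of $O(n\Delta/s^{1+1/d})$. We show that, for all fixed $d$ and $\eps>0$, the same additive error can be achieved with a factor of $1\pm\eps$ and with $O(s)$ queries. The number of queries is optimal up to a constant factor.
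\end{abstract}

\section{Introduction}

When a data set is too large to scan, one may still hope to estimate its global parameters by asking a few well-chosen questions. For geometric data, what can be estimated depends on the \emph{oracle} that answers them. A natural choice is the \emph{range counting oracle}, which reports the number of input points in an axis-parallel box. Standard spatial indexes support it, and it has been used for property testing~\cite{CS01}, facility location~\cite{Mon23} and minimum spanning trees~\cite{DMOSW,KMMP}.

We consider the Earth Mover's Distance in this model. Let $R$ and $B$ be multisets of $n$ red and $n$ blue points in $[\Delta]^d$. Then
\[
\emd(R,B)=\min_{\pi}\sum_{r\in R}\|r-\pi(r)\|,
\]
where $\pi$ ranges over the bijections from $R$ to $B$. A query returns the numbers of red and blue points in a box, and the complexity of an algorithm is its number of queries.

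Driemel, Monemizadeh, Oh, Staals and Woodruff~\cite{DMOSW} estimate $\emd(R,B)$ with additive error $O(n\Delta/s^{1+1/d})$ using $O(s\,\mathrm{polylog}\,\Delta)$ queries. They also show that this additive error requires $\Omega(s)$ queries. However, their estimate is off by a further factor of $O(\log\Delta)$ for $d\ge2$, and by a constant factor for $d=1$. The logarithm comes from replacing the Euclidean metric by a quadtree metric. To our knowledge, these bounds have not been improved since.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
\hline
 & Multiplicative error & Query complexity\\
\hline\hline
Upper bound~\cite{DMOSW} & $O(\log\Delta)$ & $O(s\,\mathrm{polylog}\,\Delta)$\\
Upper bound (Theorem~\ref{thm:main}) & $1\pm\eps$ & $O(s)$\\
Lower bound (\cite{DMOSW}, Theorem~\ref{thm:lower}) & any constant & $\Omega(s)$\\
\hline
\end{tabular}
\caption{Bounds for additive error $O(n\Delta/s^{1+1/d})$, for fixed $d$ and $\eps$.}
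\end{table}

\subparagraph{Our results.}
We remove the loss in the approximation factor and the loss in the number of queries. Throughout, $d\ge1$ is fixed and hidden constants depend only on $d$.

\begin{theorem}\label{thm:main}
For any $0<\eps\le1/2$ and $s\ge1$, there is a randomized algorithm that makes $2^{O(\eps^{-2}\log^8(2/\eps))}\cdot s$ range counting queries and, with probability at least $2/3$, returns a number $W$ with
\[
|W-\emd(R,B)|\le \eps\cdot\emd(R,B)+\frac{n\Delta}{s^{1+1/d}}.
\]
\end{theorem}

For fixed $\eps$, the query complexity of this task is therefore $\Theta(s)$ in the whole range $s\le\min\{n,\Delta^d\}$. If no red point coincides with a blue point, then $\emd(R,B)\ge n$. Taking $s=(\Delta/\eps)^{d/(d+1)}$ then gives a purely multiplicative guarantee.

\begin{corollary}
If $R\cap B=\emptyset$, then for fixed $\eps$ we can estimate $\emd(R,B)$ within a factor of $1\pm\eps$ using $O(\Delta^{d/(d+1)})$ queries, regardless of $n$.
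\end{corollary}

The proof has three parts.
\begin{itemize}
\item Section~\ref{sec:flow} defines a flow whose cost is within a constant factor of optimal, and shows how to sample from it. This already gives a constant-factor estimate with $O(s)$ queries.
\item Section~\ref{sec:tree} cuts space into a tree of regions that carry nearly equal shares of this flow. Examining a random node of depth $k$ takes $s\cdot2^{-\Omega(k)}$ queries on average.
\item Section~\ref{sec:estimate} shows that, for fixed $\eps$, examining $2^{\sqrt k\,\mathrm{polylog}\,k}$ nodes at each depth $k$ determines the optimum within $1\pm\eps$. The sum of the costs over all depths is then $O(s)$.
\end{itemize}

Theorem~\ref{thm:main} concerns queries only. The rule that turns the answers into $W$ is the solution of a finite but very large linear program, and we claim no efficient running time for it. We also do not know whether the exponential dependence on $1/\eps$ is necessary.

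\subparagraph{Related work.}
The quadtree estimator used in~\cite{DMOSW} goes back to Charikar~\cite{Cha02} and Indyk~\cite{Ind04}. It is an embedding into $\ell_1$, and no such embedding of planar EMD has constant distortion~\cite{NS07}. Andoni, Do Ba, Indyk and Woodruff~\cite{ADIW} obtained constant-factor sketches of size $\Delta^{\gamma}$, for any fixed $\gamma>0$, by solving several quadtree levels at once. Our layered flows use their decomposition. The new point there is that the layers are adapted to each cell. With full access to the input, $(1+\eps)$-approximations are known in near-linear time~\cite{SA12} and in parallel models~\cite{ANOY}. The latter algorithm summarizes every cell of a hierarchy by a function of the mass crossing its boundary. Ours sees only a small fraction of the cells. For minimum spanning trees, the gap left in~\cite{DMOSW} was recently closed, up to polylogarithmic factors, by Krivo\v{s}ija, Monemizadeh, Munteanu and Psarros~\cite{KMMP}.

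We borrow several other ideas. Portals are due to Arora~\cite{Aro98}. Cutting around a smallest dense ball with a random radius follows Har-Peled and Mendel~\cite{HM06}. Stopping at a random round, at which further observations change little, is the idea behind the pinning lemma~\cite{Mont08,RT12}.

\subparagraph{Preliminaries.}
A \emph{demand} is a finitely supported signed measure on $\R^d$ of total mass zero. We write $\one_p$ for a unit mass at $p$, and $\ip{\nu}{\phi}=\sum_p\nu(p)\phi(p)$. A \emph{flow} $f$ is a finite family of directed segments with nonnegative weights. A segment from $p$ to $p'$ of weight $t$ contributes $t(\one_p-\one_{p'})$ to the \emph{boundary} $\partial f$. It contributes $t$ times its arc-length measure to the \emph{length measure} $|f|$. The total mass of $|f|$ is $\cost(f)$.

Let $\|\nu\|=\min\{\cost(f):\partial f=\nu\}$. This is a norm on demands, and the minimum is attained by segments from the positive to the negative support of $\nu$. By Kantorovich--Rubinstein duality, $\|\nu\|$ is the maximum of $\ip{\nu}{\phi}$ over all $1$-Lipschitz $\phi:\R^d\to\R$~\cite{Vil03}.

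\begin{lemma}\label{lem:proj}
There is a constant $C_d\ge1$ with the following property. For each nonempty finite $P\subset\R^d$, there is a linear map $\Pi_P$ from demands to demands supported on $P$ that fixes the latter and satisfies $\|\Pi_P\nu\|\le C_d\|\nu\|$.
\end{lemma}
\begin{proof}
A Lipschitz map from a subset of $\R^d$ into a Banach space extends to $\R^d$, with its Lipschitz constant multiplied by at most some $C_d$~\cite{JLS86}. Fix $p_0\in P$. Extend the isometry $p\mapsto\one_p-\one_{p_0}$, from $P$ into the demands on $P$, to a map $\pi$. Put $\Pi_P\nu=\sum_x\nu(x)\pi(x)$.
\end{proof}

We scale the input into $[0,1)^d$ and give each red point mass $1/n$ and each blue point mass $-1/n$. This defines a demand $\mu$ with $\opt:=\|\mu\|=\emd(R,B)/(n\Delta)$. Increasing $s$ by a constant factor, we assume that $s=2^{dq}$ for an integer $q\ge2$. Let
\[
L=2^{-q},\qquad \delta=L/s=s^{-1-1/d}.
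\]
It suffices to estimate $\opt$ within $O(\eps\opt+\delta)$, since we can then rescale $\eps$ and $s$. Boxes may have open or closed sides, and grid cells are half-open. The \emph{radius} of a cube is half its side length. \emph{Sampling a flow $f$ at rate $\rho$} means generating a Poisson point process with intensity $\rho|f|$.

\section{A constant-factor approximation}\label{sec:flow}

In this section, we construct a random flow $f_0$, called the \emph{base flow}, and use it to prove the following.

\begin{theorem}\label{thm:const}
With $O(s)$ queries in expectation, we can compute a number $w$ that satisfies $\opt-O(\delta)\le w\le O(\opt+\delta)$ with probability at least $0.9$.
\end{theorem}

We read a grid with $O(s)$ cells and route the demand between its cells optimally. Inside a cell we use several layers, each of which may cost as much as the optimum of that cell. Many layers matter only if this optimum is small compared with the mass of the cell. But such a cell is rarely hit by a sample, so we can afford to merge its top layers into one.

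\subsection{Layered flows}

For a grid of side $r$, let $\nu^r$ be obtained from $\nu$ by moving every mass to the lower corner of its cell. Put $\nu^0=\nu$.

\begin{lemma}\label{lem:snap}
Take a uniformly shifted grid of side $r$, and a refinement of side $r'$ or $r'=0$. For every demand $\nu$ we have $\E\|\nu^r\|=O(\|\nu\|)$ and $\E\sum_c\|(\nu^{r'}-\nu^r)|_c\|=O(\|\nu\|)$, where $c$ ranges over the cells of side $r$.
\end{lemma}
\begin{proof}
By the triangle inequality, it suffices to treat $\nu=\one_x-\one_y$. The moved points satisfy $\E\|x^r-y^r\|_1=\|x-y\|_1$, and likewise for $r'$. If $x$ and $y$ share a cell, the sum is $\|x^{r'}-y^{r'}\|$. Otherwise it is at most $2\sqrt d\,r\le2\sqrt d\,\|x^r-y^r\|_1$.
\end{proof}

Take a uniformly shifted \emph{coarse grid} of side $L$, and query its $O(s)$ cells that meet $[0,1)^d$. For a nonempty coarse cell $c$, let $o_c$ be its lower corner, and let $m_c$ be its number of input points divided by $n$. Put
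\[
\nu_c=\mu|_c-\mu(c)\one_{o_c},\qquad A_c=\|\nu_c\|,\qquad \eta_c=\frac{A_c}{\sqrt d\,m_cL}\le1,\qquad l_c^*=\log_2(1/\eta_c).
\]
Then $\sum_cm_c=2$ and $\mu=\mu^L+\sum_c\nu_c$. Lemma~\ref{lem:snap} gives
\begin{equation}\label{eq:coarse}
\E\Big[\|\mu^L\|+\sum_cA_c\Big]=O(\opt).
\end{equation}
From now on we condition on the coarse grid.

Independently for each $c$, choose a uniform $\xi\in[0,L)^d$ and build a quadtree on the cube $\hat c=o_c-\xi+[0,2L)^d\supseteq c$. Its cells at level $g\in\{0,\dots,dq\}$ have side $2^{1-g}L$. Let $\nu_c^{[g]}$ be $\nu_c$ moved to the corners of level $g$, so that $\nu_c^{[0]}=0$. For a quadtree cell $c'$, let $m(c')$ be the number of input points in $c\cap c'$ divided by $n$, plus $m_c$ if $o_c\in c'$. These numbers sum to $2m_c$ on every level.

Let $g<g'$, and let $c'$ be a cell of level $g$. Consider the grid graph on the lower corners of the level-$g'$ cells in $c'$. On this graph, fix a minimum-cost flow with boundary $(\nu_c^{[g']}-\nu_c^{[g]})|_{c'}$ whose weights are multiples of $1/n$. It has no cycles, so every edge carries at most $m(c')$. It can be computed with $O(2^{d(g'-g)})$ queries, and we call this \emph{reading} $c'$. Let $f_c(g,g')$ be the union of these flows over all $c'$ of level $g$. Then
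\begin{equation}\label{eq:layer}
\E\,\cost(f_c(g,g'))=O(A_c),\qquad \cost(f_c(g,g'))=O(m_cL2^{-g}).
\end{equation}
The first bound follows from Lemma~\ref{lem:snap}. The second follows by routing every mass to the corner of its cell.

Define $g_0=0$ and $g_{j+1}=\min\{dq,\;g_j+1+\lfloor g_j/(4d)\rfloor\}$, until $dq$ is reached. \emph{Layer $j$} is the flow $f_c(g_j,g_{j+1})$. Reading one of its cells takes $O(2^{g_j/4})$ queries. The \emph{layered flow} $\Lambda_c$ is the union of all layers. Its boundary is $\nu_c^{[dq]}$, and
\begin{equation}\label{eq:resid}
\|\partial\Lambda_c-\nu_c\|\le4\sqrt d\,m_c\delta .
\end{equation}
If $A_c=0$, all layers are empty. Otherwise, by~\eqref{eq:layer}, the layers with $g_j>l_c^*$ cost $O(A_c)$ in total. Hence
\begin{equation}\label{eq:layered}
\E\,\cost(\Lambda_c)=O(A_c(1+l_c^*)).
\end{equation}

\begin{lemma}\label{lem:sample-layered}
For every $g\ge0$ there is a measure $\Psi_c$ of total mass $O(m_cL2^{-g/2})$ with the following property. For any box $Q$, we can sample $\Lambda_c$ in $Q$ at rate $\rho$, with each point marked by its layer, using $O(2^{2dg}+\rho\Psi_c(Q))$ expected queries if $\hat c\subseteq Q$, and $O(q)$ more otherwise.
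\end{lemma}
\begin{proof}
We read the layers with $g_j\le g$ completely. Since $g_{j+1}\le2g+1$, this takes $O(2^{2dg})$ queries.

For any other layer $j$, let $Y_j$ be the measure that gives density $m(c')$ to the edges of the grid graph of each level-$g_j$ cell $c'$. It dominates the length measure of the layer. Its total mass is $O(m_cL2^{-3g_j/4})$. We generate a Poisson process with intensity $\rho Y_j$ on $Q$. For each of its points we read the cell $c'$, and keep the point with probability equal to the flow on its edge divided by $m(c')$.

It remains to generate this process. In each coordinate, a level-$g_j$ cell meeting $Q$ is the first such cell, the last one, or lies in between. This gives at most $3^d$ classes. The cells of a class form a box, and their grid graphs meet $Q$ in translates of one set. So one query per class determines $Y_j(Q)$, and no query is needed if $\hat c\subseteq Q$. Within a class, we draw $c'$ with probability proportional to $m(c')$ by descending the quadtree, using $O(g_j)$ queries. Each point thus costs $O(2^{g_j/4})$ queries. There are at most $dq$ layers, and we can take $\Psi_c=\sum_{g_j>g}2^{g_j/4}Y_j$.
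\end{proof}

Put $\theta=4d/(4d+1)$. For $\lambda\ge1$, the choice $g=2\log_2\lambda/(4d+1)$ shows that all of $\Lambda_c$ can be sampled at rate $\lambda/(m_cL)$ with $O(\lambda^\theta)$ expected queries.

\subsection{Merging the top layers}

To \emph{calibrate} $c$, draw an independent copy $\Lambda_c'$ of $\Lambda_c$, using a new shift. For $l=0,1,\dots,\lfloor q/2\rfloor$, sample $\Lambda_c'$ at rate $2^l/(m_cL)$. Stop at the first $l$ whose sample is nonempty, or at $\lfloor q/2\rfloor$, and call this value $l_c$. Let $j_c$ be the largest index with $g_{j_c}\le l_c/(2d)$. Finally, query all cells of level $g_{j_c}$ in the original quadtree.

Let $f_c$ be obtained from $\Lambda_c$ by replacing the layers $j<j_c$ with the \emph{merged flow} $f_c(0,g_{j_c})$. If $j_c=0$, nothing is replaced. The replaced layers together form a feasible flow for the problem that the merged flow solves. So $\partial f_c=\partial\Lambda_c$, and the merged flow costs no more than the layers it replaces. After calibration, both are known.

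\begin{lemma}\label{lem:calibrate}
We have $\E\,\cost(f_c)=O(A_c)$. Calibrating $c$ takes $O(\min\{\eta_c^{-\theta},2^{q/2}\})$ expected queries.
\end{lemma}
\begin{proof}
Trial $l$ takes $O(2^{\theta l})$ expected queries, and the last step takes $O(2^{l_c/2})$. So the total is $O(2^{\theta q/2})$. This proves the second claim if $\eta_c<8/s$. Otherwise~\eqref{eq:resid} gives $\cost(\Lambda'_c)\ge A_c/2$. Trial $l$ is then empty with probability at most $\exp(-2^{l-1}\eta_c)$, and the expected total is $O(\sum_l2^{\theta l}\exp(-2^{l-2}\eta_c))=O(\eta_c^{-\theta})$.

For the first claim, assume $A_c>0$. The value $l_c$ is independent of the shift of $\Lambda_c$. By~\eqref{eq:layer}, it therefore suffices to show that the expected number of layers with $l_c/(2d)<g_j\le l_c^*$ is $O(1)$. The $g_j$ grow geometrically and are at most $dq$. So there are $O(1)$ such layers if $l_c\ge\min\{l^*_c/2,\lfloor q/2\rfloor\}$. Otherwise there are at most $1+l_c^*$. By~\eqref{eq:layered}, this case has probability at most
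\[
\sum_{l<l_c^*/2}\frac{2^l\,\E\,\cost(\Lambda_c')}{m_cL}=O\big(2^{-l_c^*/2}(1+l_c^*)\big).
\]
The product of the last two bounds is $O(1)$.
\end{proof}

The base flow $f_0$ is the union of all $f_c$ and an optimal flow for $\mu^L$, which we know explicitly. It lies in $[-2,2]^d$. Write $\mu_0=\partial f_0$ and $\Omega=\cost(f_0)\ge\|\mu_0\|$. By~\eqref{eq:coarse}, \eqref{eq:resid} and Lemma~\ref{lem:calibrate}, averaging also over the coarse grid,
\begin{equation}\label{eq:base}
\|\mu_0-\mu\|=O(\delta),\qquad \E\,\Omega=O(\opt).
\end{equation}

\subsection{Accessing the base flow}

A cell is calibrated only when an operation first \emph{requests} it, and the result is stored. Nothing before that request depends on the randomness of the calibration. We may therefore bound the expected number of queries by \emph{charging} every request the bound of Lemma~\ref{lem:calibrate}, and every other query one unit. Let $\beta=(1-\theta)/2=1/(8d+2)$.

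\begin{lemma}\label{lem:access}
\begin{enumerate}
\item[(a)] For $\lambda\ge1$ and any box, we can sample $f_0$ in the box at rate $\lambda/\delta$. For any $b$ disjoint boxes, which may depend on $f_0$, the total expected charge is
$O\big(s\lambda^{1-\beta}+s(\lambda+b)2^{-\beta q}\big)$.
\item[(b)] We can compute the part of $f_0$ in a cube of side $2\delta$ for a charge of $O(s2^{-q/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Q$ be a box. For each $c$ such that $\hat c$ meets $Q$, sample $\Lambda_c$ in $Q$ by Lemma~\ref{lem:sample-layered}, with
\[
g=\min\{2\log_2\lambda/(4d+1),\;q/(4d)\}.
\]
Call $c$ \emph{inner} if $\hat c\subseteq Q$, and \emph{crossing} otherwise. For a crossing cell, request calibration, discard the points from layers $j<j_c$, and sample the merged flow directly.

For an inner cell, request calibration only if its sample is nonempty. Let $\zeta\le1$ be the cost of the merged flow divided by the cost of the layers it replaces. Treat each point from these layers independently. With probability $\zeta$, replace it by a point drawn from the normalized length measure of the merged flow, and otherwise delete it. By thinning and mapping, the result is a Poisson process with the required intensity.

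We now add up the charges over the $b$ boxes. A cell is inner for at most one box, so the terms $2^{2dg}$ of inner cells contribute $O(s\lambda^\theta)$. A box has $O(s2^{-q})$ crossing cells. Each is charged $O(2^{q/2})$ apart from its $\Psi_c$ term, giving $O(bs2^{-q/2})$. Since the boxes are disjoint, all $\Psi_c$ terms together contribute
\[
O\big((\lambda/\delta)L2^{-g/2}\big)=O\big(s\lambda^\theta+s\lambda2^{-q/(8d)}\big).
\]
Finally, $c$ is requested as an inner cell with probability at most
\[
\E\min\{1,(\lambda/\delta)\cost(\Lambda_c)\}=O\big((\lambda sm_c\eta_c(1+l_c^*))^{1-\beta}\big),
\]
by~\eqref{eq:layered} and the concavity of $y^{1-\beta}\ge\min\{1,y\}$. The request is charged $O(\eta_c^{-\theta})$. As $1-\beta>\theta$, the expected charge is $O((\lambda sm_c)^{1-\beta})$. There are $O(s)$ cells and $\sum_cm_c=2$, so by concavity these charges sum to $O(s\lambda^{1-\beta})$.

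(b) The cube meets $O(1)$ cubes $\hat c$. We calibrate these cells. In each of their layers, we read the at most $2^d$ cells that meet the cube. The charge is $O(2^{q/2}+s^{1/4})=O(s2^{-q/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Sample all of $f_0$ at rate $1/\delta$, for an expected charge of $O(s)$. Let $X$ be the number of points obtained, and put $w=2(X+51)\delta$. By Chebyshev's inequality, with probability at least $0.99$ we have $|X-\Omega/\delta|\le10\sqrt{\Omega/\delta}\le\Omega/(2\delta)+50$. Then
\begin{equation}\label{eq:w}
\Omega\le w\le3\Omega+202\delta .
\end{equation}
By~\eqref{eq:base} and Markov's inequality, $\Omega=O(\opt)$ with probability at least $0.95$. Also $\Omega\ge\|\mu_0\|\ge\opt-O(\delta)$.
\end{proof}

\section{A $(1+\eps)$-approximation}\label{sec:tree}

In this section, we prove Theorem~\ref{thm:main} by reducing it to an estimation problem on trees. We keep the flow $f_0$ and the number $w\ge\delta$ from Section~\ref{sec:flow}.

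\subsection{The tree estimation problem}

Consider a rooted tree with all leaves at depth $H\ge1$, in which every node of depth $k<H$ has $D_k\ge2$ children. Let $n_k$ be the number of nodes of depth $k$, and write $n_v=n_k$ if $v$ has depth $k$. We write $\p(v)$ for the parent of $v$, and $u\preceq v$ if $u$ is in the subtree of $v$. The letter $e$ denotes a leaf.

A \emph{labelling} gives each node $v$ a nonempty finite set $P_v\subset\R^d$ of \emph{portals}, with $P_{\p(v)}\subseteq P_v$. It also gives each leaf a demand $\mu_e$. Its \emph{value} is $\|\sum_e\mu_e\|$.

A \emph{routing} is a family of demands $a_e$, one for each leaf, such that $a_u:=\sum_{e\preceq u}a_e$ is supported on $P_{\p(u)}$ for every $u\ne\rt$, and $a_{\rt}=0$. Its cost is $\sum_e\|\mu_e+a_e\|$. One can think of $a_u$ as the mass exchanged with the rest of the tree.

Fix a constant $C_0$ depending only on $d$. A labelling is \emph{admissible} if
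\begin{enumerate}
\item[(A1)] $D_k$, and $|P_v|$ for all $v$ of depth $k$, are at most $((k+2)/\eps)^{C_0}$;
\item[(A2)] $\|\mu_e\|\le1/n_H$ for every leaf, so that the value is at most $1$;
\item[(A3)] some routing costs at most the value plus $\eps$.
\end{enumerate}
We prove the following theorem in Section~\ref{sec:estimate}.

\begin{theorem}\label{thm:tree}
For any finite family of admissible labellings of a tree, there is an algorithm that estimates the value within $O(\eps)$ with probability at least $0.99$. It reads the labels of a random set of nodes that is closed under taking ancestors and independent of the labelling. Each node of depth $k$ is read with probability at most $\Gamma_k/n_k$, where
\[
\Gamma_k=\exp\Big(O\big(\eps^{-1}\sqrt{k+1}\,\log^4((k+2)/\eps)\big)\Big).
\]
\end{theorem}

\subsection{The portal tree}

Let $H=(d+1)q+1$. For $k<H$, put
\[
t_k=10(k+1)^2,\quad E_k=4^dt_k,\quad D_k=4^d(t_k+2),\quad w_0=w,\quad w_{k+1}=(1+2/t_k)\,w_k/E_k.
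\]
Then $w_{k+1}=(1+2/t_k)^2w_k/D_k$, and so $w/n_k\le w_k\le2w/n_k$.

Every node $v$ of depth $k$ receives a region $U_v$, contained in a cube $Q_v$ of side $4\cdot2^{-k}$. The root receives $[-2,2]^d$, and the regions of the children of $v$ partition $U_v$. To \emph{cut} along a cube of radius $r$ means to replace it by the concentric cube whose radius is uniform in $[r,2r]$, using fresh randomness.

A node $v$ of depth $k<H$ is split as follows. Here $p_k\ge2$ is an integer chosen below, and $N=3^dE_kt_kp_k$.
\begin{enumerate}
\item Sample $f_0$ in $U_v$ at rate $N/w_k$. If there are more than $(1+1/t_k)N$ points, discard them all.
\item Divide $Q_v$ into $4^d$ equal cubes and cut along each. Assign every point of $U_v$ to the first enlarged cube that contains it. This divides $U_v$ into $4^d$ \emph{zones}, each inside a cube of half the side of $Q_v$.
\item In each zone, repeat the following while at least $p_k$ sample points remain. Find a smallest cube containing at least $p_k$ remaining points, and cut along it. Remove the part of the zone inside the enlarged cube as a \emph{piece}. What is left at the end is the last piece.
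\item In each zone, collect the pieces into groups, closing a group once it has at least $N/E_k$ sample points. The groups are the regions of the children.
\end{enumerate}
There are at most $(1+1/t_k)E_k+4^d=D_k$ groups, and we pad with empty regions. The node cuts along at most $b_k=O((k+1)^4)$ cubes. Hence every region of depth $k$ is a disjoint union of $(k+2)^{O(1)}$ boxes.

For each cut along a cube of radius $r$ at depth $k$, place a grid of portals such that every point of the enlarged cube is within distance $r/\ell_k$ of one. Here $\ell_k=1000(k+1)^2b_k/\eps$. Let $P_v$ consist of the portals of all cuts made at $v$ and its ancestors. For a leaf, let $\mu_e$ be the boundary of the restriction of $f_0$ to $U_e$. Then (A1) holds, $\sum_e\mu_e=\mu_0$, and $\|\mu_e\|\le|f_0|(U_e)$.

In the next two lemmas we condition on $f_0$ and $w$, and assume that $\Omega\le w$.

\begin{lemma}\label{lem:balance}
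We can choose $p_k=(k+2)^{O(1)}$ such that, with probability at least $0.99$, every node $v$ of every depth $k$ satisfies $|f_0|(U_v)\le w_k$.
\end{lemma}
\begin{proof}
The root satisfies the bound. Suppose that $v$ does, and consider its split. Almost surely the sample points are distinct, so a cube found in Step~3 has radius $r>0$. The enlarged cube is covered by $3^d$ cubes of radius less than $r$, each containing fewer than $p_k$ remaining points. So every piece has fewer than $N/(E_kt_k)$ sample points, and every group has fewer than $(1+1/t_k)N/E_k$.

Apply Lemma~\ref{lem:vc} to unions of $(k+2)^{O(1)}$ boxes, with error $1/(E_kt_k)$ and failure probability $2^{-k}/(200n_k)$. Since $\log n_k=O(k\log(k+2))$, a polynomial $p_k$ suffices. On success, the sample is not discarded, and every group has measure at most $(1+2/t_k)w_k/E_k=w_{k+1}$. A union bound over all nodes finishes the proof.
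\end{proof}

\begin{lemma}\label{lem:routing}
With probability at least $0.99$, there is a routing of cost at most $\|\mu_0\|+\eps w$.
\end{lemma}
\begin{proof}
Fix an optimal flow $f$ for $\mu_0$ inside $[-2,2]^d$. Let $z$ be the union of $f$ and the reversal of $f_0$. Then $\partial z=0$ and $\cost(z)\le2w$.

A \emph{break point} is a point where a segment of $z$ passes from one leaf region to another. It lies on the boundary of a cube cut at the lowest common ancestor of the two leaves. Assign it to the nearest portal of that cut. Almost surely no segment has an endpoint on the boundary of a cut cube. Since $\partial z=0$, the demand $\partial(z|_{U_e})$ is then carried by break points. Let $a_e$ be obtained from it by moving the mass of each break point to the assigned portal.

In $a_u$, the break points between two leaves below $u$ cancel. All others were assigned to $P_{\p(u)}$. So $(a_e)$ is a routing. We have $\mu_e+\partial(z|_{U_e})=\partial(f|_{U_e})$. Hence the routing costs at most $\|\mu_0\|+2Z$, where $Z$ is the sum, over break points, of the segment weight times the distance moved.

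Consider a cut at $v$ along a cube of radius $r$, conditioned on all earlier choices. The $\ell_\infty$-distance to the center of the cube is $1$-Lipschitz along each segment. So the expected total weight of the crossings of $z|_{U_v}$ with the boundary of the enlarged cube is at most $|z|(U_v)/r$. Each crossing is moved by at most $r/\ell_k$. Therefore $\E Z\le\sum_k2w\,b_k/\ell_k\le\eps w/300$, and Markov's inequality applies.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $w$ as in Theorem~\ref{thm:const}, and divide all demands in the portal tree by $3w$. Suppose that~\eqref{eq:w} and the conclusions of Lemmas~\ref{lem:balance} and~\ref{lem:routing} hold. Then (A2) and (A3) hold with room to spare.

Round all portals, and the locations of all masses, to a very fine grid. The total variations of all $\mu_e$ and $a_e$ are bounded in terms of $n,s,\eps$ and $w$. So a sufficiently fine rounding preserves admissibility and changes the value by at most $\eps$. The masses in $\mu_e$ are multiples of $1/(3wn)$. For given $w$, the labelling thus belongs to a known finite family.

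Run the algorithm of Theorem~\ref{thm:tree} and multiply its output by $3w$. With probability at least $0.9$ overall, we have $w=O(\opt+\delta)$ and the result is within $O(\eps w)$ of $\|\mu_0\|$. By~\eqref{eq:base}, it is then within $O(\eps\opt+\delta)$ of $\opt$.

We construct only the nodes that the algorithm reads. To split a node of depth $k$, we sample the boxes of its region at rate $Nn_k/\delta\ge N/w_k$ and thin the result. The boxes of all regions of depth $k$ are disjoint. Apply Lemma~\ref{lem:access}(a) with $\lambda=Nn_k$ and $b=(k+2)^{O(1)}n_k$. The expected charge, averaged over the $n_k$ nodes, is
\[
(k+2)^{O(1)}\,s\,\big(n_k^{-\beta}+2^{-\beta q}\big)\le(k+2)^{O(1)}\,s\,2^{-\beta k/(d+2)},
\]
because $n_k\ge2^k$ and $k\le(d+2)q$. A leaf region lies in a cube of side $2\delta$, so Lemma~\ref{lem:access}(b) gives the same bound for leaves. The nodes to be read are chosen independently of the tree. The expected number of queries is therefore at most
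\[
s\sum_{k\ge0}\Gamma_k\,(k+2)^{O(1)}\,2^{-\beta k/(d+2)}.
\]
The terms decay geometrically beyond some $k=O(\eps^{-2}\log^8(2/\eps))$. Each earlier term is at most $2^{O(\eps^{-2}\log^8(2/\eps))}$. We abort if the number of queries exceeds $20$ times this bound on its expectation, which happens with probability at most $0.05$.
\end{proof}

\section{Estimating the value of a labelled tree}\label{sec:estimate}

In this section, we prove Theorem~\ref{thm:tree}. By the minimax theorem, we may assume that the labelling is drawn from a known distribution. Each node observes a sample of its subtree and predicts the optimal Lipschitz function by a conditional expectation. Different nodes make different predictions, and we must show that their disagreement costs little.

The samples are nested: in each round, a node samples what its descendants knew in the previous round. Using $h$ rounds for $h$ levels would reveal the whole tree. The main point is that about $\sqrt h$ rounds suffice.

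\subsection{Spreading the cost}

We first make sure that no subtree carries too much of the cost.

\begin{lemma}\label{lem:spread}
For an admissible labelling of value $W$, there are demands $b_v$ supported on $P_v$ with the following properties. Put $a_u=\sum_{v\preceq u}b_v$. Put $\cost(v)=\|b_v\|$ for internal nodes, $\cost(e)=\|\mu_e+b_e\|$ for leaves, and $c_u=\sum_{v\preceq u}\cost(v)$. Then $a_u$ is supported on $P_u$, and
\[
a_{\rt}=0,\qquad c_{\rt}\le W+4\eps,\qquad c_u\le2/(\eps n_u).
\]
\end{lemma}
\begin{proof}
Start with the routing from (A3), taking $b_e=a_e$ at leaves and $b_v=0$ elsewhere. Call $u$ \emph{overloaded} if $c_u>1/(\eps n_u)$. The root is not overloaded, as $1+\eps\le1/\eps$. For each topmost overloaded $u$, add $a_u$ to $b_{\p(u)}$, and set $b_e=0$ for all $e\preceq u$.

By (A2), the old $a_u$ has norm at most $c_u+1/n_u\le(1+\eps)c_u$. The leaves below $u$ now cost at most $1/n_u\le\eps c_u$. So the cost attributed to $u$ grows by a factor of at most $1+2\eps\le2$. A node $x$ at or below such a $u$ now has $a_x=0$ and $c_x\le1/n_x$. Any other node keeps its $a_x$ and was not overloaded. Finally, $(1+2\eps)(W+\eps)\le W+4\eps$.
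\end{proof}

We fix such demands for every labelling in the family.

\subsection{Nested sampling}

Let $k_0=0$ and $k_i=\min\{2^i,H\}$, until $H$ is reached. For a large constant $C_1$, put
\[
T_i=\big\lceil C_1\,i^2\,2^{i/2}\,\eps^{-1}\log(2^i/\eps)\big\rceil,\qquad N_i=\big\lceil(2^i/\eps)^{C_1}\big\rceil .
\]
The \emph{block} of a node $v$ of depth $k_{i-1}$ consists of the nodes $u\preceq v$ of depth at most $k_i$. Those of depth $k_i$ are its \emph{bottom} nodes.

\subparagraph{Probes.}
A \emph{probe} is a random set of nodes, defined recursively. A probe at a leaf is the leaf itself. To build a probe at a node $v$ of depth $k_{i-1}$, start with $S_u^0=\{u\}$ for each $u$ in its block. In round $t=1,\dots,T_i$, obtain $S_u^t$ from $S_u^{t-1}$ as follows.
\begin{itemize}
\item If $u$ is a bottom node, add a new independent probe at $u$. We call it the $t$-th probe at $u$.
\item Otherwise, for each child $u'$ of $u$, draw $N_i$ independent uniform bottom nodes $y\preceq u'$. Add $S_x^{t-1}$ for every node $x$ on the paths from $u'$ to these nodes $y$.
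\end{itemize}
The probe is $S_v^{T_i}$.

\subparagraph{Views.}
Build one probe at the root and call it \emph{active}. Choose each $t_i\in\{1,\dots,T_i\}$ uniformly and independently. Whenever a probe at depth $k_{i-1}$ is active, the $t_i$-th probe at each of its bottom nodes is also active. Each other node $u$ of its block receives the \emph{working set} $S_u^{t_i}$. The working set of a leaf is the leaf itself. Thus every node has exactly one working set.

A \emph{view} is obtained by choosing a uniform leaf and reading the labels in the working sets of that leaf and its ancestors. The view also records all random choices, which we call the \emph{coins}.

\begin{lemma}\label{lem:size}
The set of nodes read by a view is closed under taking ancestors. It contains each node of depth $k$ with probability at most $\Gamma_k/n_k$, with $\Gamma_k$ of the form stated in Theorem~\ref{thm:tree}.
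\end{lemma}
\begin{proof}
Each $S_u^t$ is a connected subtree with root $u$, which gives the first claim. Let $\sigma_i\ge1$ bound the number of depth-$k$ nodes in a probe at depth $k_{i-1}$. We can take $\sigma_i=1$ if $k\le k_{i-1}$. Let $h=k_i-k_{i-1}$, and let $D$ be the largest number of children in the block. By induction on $t$, each $S_u^t$ has at most $(2DN_ih)^t\sigma_{i+1}$ nodes of depth $k$. So by (A1) we can take
\[
\log\sigma_1=\sum_{i:\,k_{i-1}<k}T_i\cdot O(\log(2^i/\eps))=O\big(\eps^{-1}\sqrt{k+1}\,\log^4((k+2)/\eps)\big).
\]
At most $k+1$ working sets of a view contain nodes of depth $k$, and each contains at most $\sigma_1$ of them. By symmetry, all nodes of depth $k$ are equally likely to be read.
\end{proof}

\subsection{Bounding the disagreement}

Draw the labelling from an arbitrary distribution on the family, independently of the coins. For fixed coins, let $\I_u$ be the $\sigma$-algebra generated by the labels in the working sets of $u$ and its ancestors. Let $\I_{\p(\rt)}$ be trivial. Conditional expectations below are over the labelling, for fixed coins.

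\begin{lemma}\label{lem:key}
Let $\phi$ be a $1$-Lipschitz function determined by the labelling. Put $\phi_u=\E[\phi\mid\I_u]$ and $\psi_u=\phi_u-\phi_{\p(u)}$. If $C_1$ is large enough, then, averaging over both the labelling and the coins,
\[
\Big|\E\sum_{u\ne\rt}\ip{a_u}{\psi_u}\Big|\le\eps .
\]
\end{lemma}
\begin{proof}
It suffices to bound the contribution of the depths in $(k_{i-1},k_i]$ by $\eps/(2i^2)$. Fix $i$. From now on $u$ and $x$ range over nodes of these depths, and the sets $S^t$ are those of the active probes at depth $k_{i-1}$. Let $h=k_i-k_{i-1}$, let $m$ be the bound of (A1) at depth $k_i$, and put $K=3hm^2/\eps=(2^i/\eps)^{O(1)}$. Write $\Pi_u=\Pi_{P_u}$.

\medskip\noindent\emph{Step 1: What the nodes know.}
Let $v$ be the ancestor of $u$ at depth $k_{i-1}$. Let $\I_u^t$ be generated by $\I_{\p(v)}$ and the labels in the sets $S_y^t$ with $u\preceq y\preceq v$.

A set of round $t$ takes from lower nodes only sets of earlier rounds. By induction over the blocks, no working set above $v$ depends on the active probe at $v$ or on $t_i$. In particular, $\I_u^t$ does not depend on $t_i$. For $t=t_i$ we have the following two properties.
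\begin{enumerate}
\item[(P1)] $\I_u^{t-1}\subseteq\I_{\p(u)}\subseteq\I_u\subseteq\I_u^t$.
\item[(P2)] The bottom nodes drawn by $\p(u)$ in round $t$ affect neither $\I_{\p(\p(u))}$ nor any $\I_x^{t-1}$.
\end{enumerate}
The first inclusion in (P1) holds because $S_u^{t-1}\subseteq S^t_{\p(u)}$. The last one holds for a bottom node $u$ because its working set lies in its $t$-th probe.

\medskip\noindent\emph{Step 2: Splitting the sum.}
Let $b'_x=a_x$ for bottom nodes and $b'_x=b_x$ otherwise. Then $a_u=\sum_{x\preceq u}b'_x$. By Lemma~\ref{lem:spread} and (A2),
\begin{equation}\label{eq:mass}
\sum_x\|b_x'\|\le4,\qquad \sum_{x\preceq u}\|b'_x\|\le\frac3{\eps n_u}.
\end{equation}
Order each portal set. For $\gamma\in[m]^2$, let $\chi_{x,\gamma}=(\one_p-\one_{p'})/\|p-p'\|$ if $\gamma$ indexes two distinct portals $p,p'\in P_x$. Otherwise let $\chi_{x,\gamma}=0$. An optimal flow for $b'_x$ gives
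\[
b'_x=\sum_\gamma F_{x,\gamma}\chi_{x,\gamma},\qquad F_{x,\gamma}\ge0,\qquad \sum_\gamma F_{x,\gamma}=\|b'_x\|.
\]
For $x\preceq u$ and $t=t_i$, define
\begin{gather*}
X_{x,\gamma,u}=\ip{\Pi_u\chi_{x,\gamma}}{\psi_u},\\
M^+_{x,\gamma,u}=\E[F_{x,\gamma}\mid\I_u\vee\I_x^{t-1}],\qquad
M^-_{x,\gamma,u}=\E[F_{x,\gamma}\mid\I_{\p(\p(u))}\vee\I_x^{t-1}].
\end{gather*}
We omit these subscripts when they are clear. The function $\psi_u$ is $2$-Lipschitz, so $|X|\le2C_d$. Also, $X$ is measurable with respect to $\I_u\vee\I_x^{t-1}$. Since $a_u=\Pi_ua_u$, we obtain
\begin{equation}\label{eq:split}
\E\ip{a_u}{\psi_u}=\sum_{x\preceq u,\gamma}\E[M^+X]
=\E\ip{Z_u}{\psi_u}+\sum_{x\preceq u,\gamma}\E[(M^+-M^-)X],
\end{equation}
where $Z_u=\sum_{x\preceq u,\gamma}M^-\,\Pi_u\chi_{x,\gamma}$.

\medskip\noindent\emph{Step 3: The parent can estimate $Z_u$.}
The demand $Z_u$ is the average, over the bottom nodes $y\preceq u$, of
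\[
Z_{u,y}=\sum_{x:\,y\preceq x\preceq u}\frac{n_x}{n_u}\sum_\gamma M^-_{x,\gamma,u}\,\Pi_u\chi_{x,\gamma}.
\]
By~\eqref{eq:mass}, $\|Z_{u,y}\|\le3C_dh/(\eps n_u)$. Let $\tilde Z_u$ be the average of $Z_{u,y}$ over the $N_i$ nodes $y\preceq u$ drawn by $\p(u)$ in round $t$. For such $y$, the sets $S_x^{t-1}$ with $y\preceq x\preceq u$ lie in the working set of $\p(u)$. So $\tilde Z_u$ is $\I_{\p(u)}$-measurable. As $\E[\psi_u\mid\I_{\p(u)}]=0$, it follows that $\E\ip{\tilde Z_u}{\psi_u}=0$.

By (P2), the demands $Z_{u,y}$ do not depend on these draws. For a fixed labelling and fixed other coins, $\tilde Z_u$ is thus an empirical mean of independent samples with mean $Z_u$. They lie in a normed space of dimension less than $m$. Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:sampling}
\sum_u|\E\ip{Z_u}{\psi_u}|\le2\sum_u\E\|Z_u-\tilde Z_u\|\le\frac{6C_d\,mh^2}{\eps\sqrt{N_i}}.
\end{equation}

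For the remaining terms of~\eqref{eq:split}, we fix all coins except $t_i$ and sum over $t=t_i\in\{1,\dots,T_i\}$. Let $\xi=1/(2C_d\sqrt h)$. Lemma~\ref{lem:kl} and $\E[M^+X^2]=\E[FX^2]$ give
\begin{equation}\label{eq:young}
\big|\E[(M^+-M^-)X]\big|\le\frac2\xi\,\E\,\kl(M^+,M^-)+\xi\,\E[FX^2].
\end{equation}

\medskip\noindent\emph{Step 4: The entropy terms telescope over both rounds and levels.}
Fix $x$ and $\gamma$, and write $F=F_{x,\gamma}$. For a $\sigma$-algebra $\mathcal G$, let $\Phi(\mathcal G)=\E[M\ln M]$, where $M=\E[F\mid\mathcal G]$. By Jensen's inequality, $\Phi$ is monotone in $\mathcal G$. Moreover,
\[
\E\,\kl(M^+,M^-)=\Phi(\I_u\vee\I_x^{t-1})-\Phi(\I_{\p(\p(u))}\vee\I_x^{t-1}).
\]
As $u$ moves down towards $x$, the $\sigma$-algebras appearing here form an increasing chain between $\I_x^{t-1}$ and $\I_x^t$. Each term spans two steps of the chain. So the sum over $u$ is at most $2(\Phi(\I_x^t)-\Phi(\I_x^{t-1}))$.

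Let $\bar F=\E F$ and $F_{\max}=3/(\eps n_x)\ge F$. The sum over $u$ and $t$ is at most
\[
2\big(\E[F\ln F]-\bar F\ln\bar F\big)\le2\bar F\ln(F_{\max}/\bar F)\le2\bar F\ln K+2F_{\max}/K .
\]
Summed over all $x$ and $\gamma$, the numbers $\bar F$ total at most $4$, and the numbers $F_{\max}$ total $K$. Hence
\begin{equation}\label{eq:entropy}
\sum_{t}\sum_{u}\sum_{x\preceq u,\gamma}\E\,\kl(M^+,M^-)=O(\log K).
\end{equation}

\medskip\noindent\emph{Step 5: The square terms telescope over rounds.}
By Lemma~\ref{lem:proj}, we can write $\Pi_u\chi_{x,\gamma}=\sum_{\gamma'}\kappa_{x,\gamma,u,\gamma'}\chi_{u,\gamma'}$ with nonnegative coefficients of sum at most $C_d$. Put $F'_{u,\gamma'}=\sum_{x\preceq u,\gamma}F_{x,\gamma}\kappa_{x,\gamma,u,\gamma'}$, which does not depend on $t$. By the Cauchy--Schwarz inequality,
\[
\sum_t\sum_{x\preceq u,\gamma}FX^2\le C_d\sum_{\gamma'}F'_{u,\gamma'}V_{u,\gamma'},\qquad\text{where }V_{u,\gamma'}=\sum_t\ip{\chi_{u,\gamma'}}{\psi_u}^2 .
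\]
By (P1), the pairs $\I_{\p(u)}\subseteq\I_u$ for $t=1,\dots,T_i$ are consecutive parts of one increasing chain starting at $\I_u^0$. The demand $\chi_{u,\gamma'}$ is $\I_u^0$-measurable. So the numbers $\ip{\chi_{u,\gamma'}}{\psi_u}$ are distinct increments of the martingale of conditional expectations of $\ip{\chi_{u,\gamma'}}{\phi}\in[-1,1]$.

Let $y=6\lceil\log_2K\rceil$. Lemma~\ref{lem:qv} gives $\E\max\{V_{u,\gamma'}-y,0\}\le12/K$. By~\eqref{eq:mass}, we have $\sum_{u,\gamma'}F'_{u,\gamma'}\le4C_dh$ and $F'_{u,\gamma'}\le3C_d/(\eps n_u)$. Therefore
\begin{equation}\label{eq:squares}
\sum_t\sum_u\sum_{x\preceq u,\gamma}\E[FX^2]\le C_d\Big(4C_dhy+C_dK\cdot\frac{12}K\Big)=O(h\log K).
\end{equation}

\medskip
We now combine \eqref{eq:split}--\eqref{eq:squares} and use that $t_i$ is uniform. The contribution of these depths is
\[
O\Big(\frac{mh^2}{\eps\sqrt{N_i}}+\frac{(1/\xi+\xi h)\log K}{T_i}\Big)
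=O\Big(\frac{mh^2}{\eps\sqrt{N_i}}+\frac{\sqrt h\,\log K}{T_i}\Big).
\]
Since $h\le2^i$, this is at most $\eps/(2i^2)$ for large $C_1$.
\end{proof}

\subsection{From views to an estimator}

For a threshold $\tau$, call a labelling \emph{low} if its value is at most $\tau$, and \emph{high} if its value is at least $\tau+32\eps$.

\begin{lemma}\label{lem:test}
There is a randomized test that, given one view, accepts every high labelling with probability at least $4\eps^3$ larger than every low labelling.
\end{lemma}
\begin{proof}
There are finitely many labellings and views. By von Neumann's minimax theorem, it suffices to achieve this advantage for each pair of distributions, one on low and one on high labellings. Let $W_0$ and $W_1$ be their mean values, and draw the labelling from their equal mixture.

On a low labelling, let $\phi=0$. On a high labelling, let $\phi$ be a $1$-Lipschitz function for which $\sum_e\ip{\mu_e}{\phi}$ equals the value. Let $\pi_v=\Prob[\text{high}\mid\I_v]$. Then $\phi_v$ is $\pi_v$-Lipschitz. Since $\mu_e$ is $\I_e$-measurable,
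\[
W_1/2=\E\sum_e\ip{\mu_e}{\phi_e}.
\]
Expanding each $\phi_v$ along its path from the root, and using $a_{\rt}=0$, gives $\sum_v\ip{b_v}{\phi_v}=\sum_{u\ne\rt}\ip{a_u}{\psi_u}$. Hence
\[
\sum_e\ip{\mu_e}{\phi_e}
=\sum_e\ip{\mu_e+b_e}{\phi_e}+\sum_{v\text{ internal}}\ip{b_v}{\phi_v}-\sum_{u\ne\rt}\ip{a_u}{\psi_u}.
\]
By Lemma~\ref{lem:key}, we get $W_1/2\le\E\sum_v\pi_v\cost(v)+\eps$.

Call $v$ \emph{marked} if $\pi_v>1/2+\eps$. Let $\mathcal E$ be the event that the path to the random leaf of the view contains a marked node. This event is determined by the view. Apply the bound $c_u\le2/(\eps n_u)$ to the topmost marked nodes. It shows that the marked nodes have expected total cost at most $(2/\eps)\Prob[\mathcal E]$. Thus
\[
\frac{W_1}2\le\Big(\frac12+\eps\Big)\Big(\frac{W_0+W_1}2+4\eps\Big)+\frac2\eps\Prob[\mathcal E]+\eps
\le\frac{W_0+W_1}4+6\eps+\frac2\eps\Prob[\mathcal E].
\]
Since $W_1-W_0\ge32\eps$, we conclude that $\Prob[\mathcal E]\ge\eps^2$.

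Stopping at the first marked node of the path gives $\Prob[\mathcal E\text{ and high}]\ge(1/2+\eps)\Prob[\mathcal E]$. So
\[
\Prob[\mathcal E\mid\text{high}]-\Prob[\mathcal E\mid\text{low}]\ge4\eps\Prob[\mathcal E]\ge4\eps^3,
\]
and the test accepts on $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $O(\eps^{-6}\log(2/\eps))$ independent views. By Lemma~\ref{lem:test} and Hoeffding's inequality, they distinguish low from high labellings for all thresholds $\tau=0,\eps,2\eps,\dots,\lceil1/\eps\rceil\eps$ simultaneously, with probability at least $0.99$. If one of the two classes is empty, no test is needed for that threshold. Return the smallest $\tau$ for which the answer is low. It is within $32\eps$ of the value. The number of views is absorbed in $\Gamma_k$, so Lemma~\ref{lem:size} completes the proof.
\end{proof}

\section{A lower bound}

In this section, we show that Theorem~\ref{thm:main} is optimal for fixed $\eps$. The bound is due to Driemel et al.~\cite{DMOSW}. We give a short version of their gadget argument that explicitly allows a multiplicative error.

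\begin{theorem}\label{thm:lower}
Let $\kappa\ge1$ and $(20\kappa)^d\le s\le\min\{n,\Delta^d\}$, and put $A=n\Delta/s^{1+1/d}$. Any algorithm whose output lies in $[\emd(R,B)/\kappa-A,\;\kappa\,\emd(R,B)+A]$ with probability at least $2/3$ makes $\Omega(s/\kappa^d)$ queries.
\end{theorem}
\begin{proof}
Let $t=\lfloor s^{1/d}/(20\kappa)\rfloor$ and $u=\lfloor n/(2t)^d\rfloor\ge1$. Place $t^d$ disjoint closed cubes with integer vertices and side $\lfloor\Delta/(2t)\rfloor$ in the domain. In the \emph{null} instance, every vertex has $u$ red and $u$ blue points, and all leftover points lie at one location. Its EMD is zero.

In a \emph{planted} instance, one uniformly random cube instead has $2u$ red points at each even vertex and $2u$ blue points at each odd vertex. Its EMD is at least $2^du\lfloor\Delta/(2t)\rfloor\ge n\Delta/(8t^{d+1})>2\kappa A$. The algorithm must therefore distinguish the two cases.

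A box contains equally many even and odd vertices of a cube, unless it contains exactly one vertex. In that case a corner of the box lies in the cube. So each query can detect a change in at most $2^d$ cubes. With $Q$ queries, the runs on the null and planted instances differ with probability at most $2^dQ/t^d$. This must be at least $1/3$.
\end{proof}

\appendix
\section{Concentration bounds and an entropy inequality}

\begin{lemma}\label{lem:vc}
Let $\omega$ be a measure on $\R^d$ of total mass at most $w$, and let $X$ be a Poisson process with intensity $N\omega/w$. Suppose that $N$ exceeds a suitable fixed polynomial in $b$, $1/\zeta$ and $\log(1/p)$. Then with probability at least $1-p$, every union $A$ of at most $b$ boxes satisfies $\big||X\cap A|/N-\omega(A)/w\big|\le\zeta$.
\end{lemma}
\begin{proof}
Add a dummy point, outside all boxes, to raise the total mass to $w$. The number of samples is then Poisson with mean $N$, and it is $(1\pm\zeta/3)N$ with probability at least $1-p/2$. Given this number, the samples are independent with law $\omega/w$. Unions of $b$ boxes have VC-dimension $O(b\log(2b))$. By the Vapnik--Chervonenkis theorem~\cite{VC71}, all their empirical frequencies are within $\zeta/3$ of their probabilities, with probability at least $1-p/2$.
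\end{proof}

\begin{lemma}\label{lem:mean}
Let $Z$ be a random vector of norm at most $r$ in a normed space of dimension at most $m$. The mean $\tilde Z$ of $N$ independent copies satisfies $\E\|\tilde Z-\E Z\|\le mr/\sqrt N$.
\end{lemma}
\begin{proof}
By Auerbach's lemma, there is a basis of unit vectors whose coordinate functionals have norm one. Each coordinate of $\tilde Z$ has variance at most $r^2/N$. The triangle inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:qv}
The sum $V$ of the squared increments of a martingale with values in $[-1,1]$ satisfies $\Prob[V>6l]\le2^{-l}$ for every integer $l\ge0$.
\end{lemma}
\begin{proof}
Let $l\ge1$. When the partial sum first exceeds $6(l-1)$, it is at most $6l-2$. By orthogonality of increments, the remaining sum has conditional expectation at most $1$. So it exceeds $2$ with probability at most $1/2$, and the claim follows by induction.
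\end{proof}

\begin{lemma}\label{lem:kl}
Let $x,y\ge0$, with $x=0$ if $y=0$, and put $\kl(x,y)=x\ln(x/y)-x+y$, where $\kl(0,y)=y$. If $\xi>0$ and $\xi|X|\le1$, then $|x-y||X|\le2\kl(x,y)/\xi+\xi xX^2$.
\end{lemma}
\begin{proof}
We may assume that $z=\max\{x,y\}>0$. Taylor's theorem gives $\kl(x,y)\ge(x-y)^2/(2z)$. Since $z\le x+|x-y|$,
\[
|x-y||X|\le\frac{(x-y)^2}{2\xi z}+\frac\xi2zX^2\le\frac{\kl(x,y)}\xi+\frac\xi2xX^2+\frac12|x-y||X|.
\]
Rearranging proves the lemma.
\end{proof}

\end{document}
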